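\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Di}{D_{\mathrm{iia}}}
\newcommand{\Dt}{D_{\mathrm{tr}}}

\begin{document}

\title{An Optimal Quantitative Arrow Theorem without Independence of
Irrelevant Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arrow's theorem describes the voting rules that are transitive and satisfy
Independence of Irrelevant Alternatives (IIA). The quantitative versions of
Kalai, Mossel and Keller relax transitivity but keep IIA, and the bounds of
the latter two deteriorate polynomially with the number $k$ of alternatives.
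Keller asked for a version that does not assume IIA, for a tight version
under biased preferences, and for a proof that avoids the invariance
principle.

We answer the three questions with one theorem, which applies to every rule
and to arbitrary independent non-degenerate voters. If a rule can be made to
satisfy either axiom by reversing $\Delta$ pairwise decisions on average,
then it can be made to satisfy both by reversing
$O(\Delta+k^{1-1/\kappa}\Delta^{1/\kappa})$ decisions. The implied constant
depends on neither the number of voters nor the number of alternatives. The
exponent $\kappa$ is given by a two-point reverse hypercontractive
inequality, and for identically distributed voters it is always the best
possible. In particular, if a random pair violates IIA with probability
$\eta$ and a random triple is cyclic with probability $\delta$, then the rule
agrees with a transitive IIA rule on all but an $O(\eta+\sqrt{\delta}+1/k)$
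fraction of its decisions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that each of $n$ voters submits a linear ordering of $k\geq3$
alternatives. A {\it generalized social welfare function} (GSWF) is a map
$F:(S_k)^n\to\{0,1\}^{\binom k2}$ that turns this {\it profile} into a
decision on every pair of alternatives. We write $F_{ab}=1$ if the society
prefers $a$ to $b$, so that $F_{ba}=1-F_{ab}$. We call $F$ {\it transitive}
if its decisions always form a linear ordering. Let $x_i^{ab}\in\{0,1\}$
indicate whether voter $i$ prefers $a$ to $b$. The rule satisfies {\it
Independence of Irrelevant Alternatives} (IIA) if each $F_{ab}$ is a function
of $x^{ab}=(x_1^{ab},\ldots,x_n^{ab})$.

Arrow~\cite{Arrow} proved that these two axioms, together with unanimity,
force a dictatorship. Without unanimity the conclusion takes the following
form, obtained by Mossel~\cite[Theorem~1.2]{Mossel} after work of
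Wilson~\cite{Wilson}. Here a {\it dictatorship} copies the ordering of a
fixed voter, or its reverse.

\begin{theorem}[Arrow, Wilson, Mossel]\label{Thm:Arrow}
A GSWF is transitive and satisfies IIA if and only if the alternatives can be
partitioned into an ordered list of tiers such that:
\begin{itemize}
\item every tier is always ranked above the later tiers,
\item every tier of size at least three is ordered by a dictatorship,
\item every tier $\{a,b\}$ of size two is ordered by some function of $x^{ab}$.
\end{itemize}
\end{theorem}

We denote this family of rules by $\mathcal F_k(n)$. A quantitative Arrow
theorem says that a rule which nearly satisfies the axioms is near
$\mathcal F_k(n)$. Kalai~\cite{Kalai} proved the first such theorem, for
neutral IIA rules on three alternatives and uniformly random profiles.
Mossel~\cite{Mossel} removed neutrality and allowed any $k$.
Keller~\cite{Keller} then showed that an IIA rule which is non-transitive
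with probability at most $c(\epsilon/k^2)^3$ coincides with a member of
$\mathcal F_k(n)$ with probability at least $1-\epsilon$, and that the
exponent of $\epsilon$ is optimal.

For non-uniform preferences, Mossel~\cite{Mossel} treated symmetric
distributions, and Mossel, Oleszkiewicz and Sen~\cite{MOS} treated all
distributions of full support. Their arguments go through the invariance
principle and do not give polynomial bounds. Alekseev and Filmus~\cite{AF}
extended the qualitative statement to every Boolean predicate (see
also~\cite{Filmus}), and Koehler and Mossel~\cite{KM} studied correlated
voters.

All these results assume IIA exactly. Yet ranking rules in actual use, such
as the Borda count, are transitive, and IIA is the axiom they give up.
Approximate independence was considered by Nehama~\cite{Nehama}, and by Falik
and Friedgut~\cite{FF}, who proved a robust theorem for a variant of IIA with
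a loss of $k^8$. One can also round a rule to the nearest IIA rule and apply
Keller's theorem. This gives information only when the rate of violations is
below about $k^{-8}$. It leaves open whether a rule on many alternatives can
respect IIA on $99.9\%$ of the pairs and still be far from
$\mathcal F_k(n)$.

Three of the problems posed in~\cite[Section~6]{Keller} are to dispense with
IIA, to find a tight bound for biased (``even'') distributions, and to avoid
the invariance principle.

\bigskip

In this paper we solve these problems, with constants that do not depend on
$n$ or $k$. Our only assumption concerns the voters.

\begin{definition}
The voters are {\em $\alpha$-non-degenerate}, for $0<\alpha\leq1/6$, if their
orderings are independent, and every voter ranks every three alternatives in
each of the six possible ways with probability at least $\alpha$.
\end{definition}

The voters need not be identically distributed. For example, each may have an
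arbitrary ordering that is replaced by a uniform one with probability
$6\alpha$.

\begin{definition}
The distance between GSWFs is the expected number of pairs on which they
differ,
\[
d(F,G)=\sum_{\{a,b\}}\Pr[F_{ab}\neq G_{ab}].
\]
Let $\Di(F)$, $\Dt(F)$ and $D(F)$ be the distances of $F$ from the IIA rules,
from the transitive rules, and from $\mathcal F_k(n)$, respectively. Put
$\Delta(F)=\Di(F)+\Dt(F)$.
\end{definition}

The first two distances are controlled by local violations of the axioms.
Draw two profiles independently conditioned on a common value of $x^{ab}$.
The probability that $F_{ab}$ differs on them, summed over the pairs, lies
between $\Di(F)$ and $2\Di(F)$. If $T(F)$ is the expected number of cyclic
triples in the outcome, then
$\Dt(F)\leq2\min(T(F),\sqrt{kT(F)})$ (Proposition~\ref{Prop:Tournament}).

The distribution enters the bound through one exponent. We write
$\|\varphi\|_p=(\E\varphi^p)^{1/p}$ also for $0<p<1$.

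\begin{definition}\label{Def:Kappa}
Let $\nu$ be the law of a pair of bits $(y,z)$. A pair of numbers $s,t\geq1$
is {\em admissible} for $\nu$ if
\begin{equation}\label{Eq:Admissible}
\E[\varphi(y)\psi(z)]\geq\|\varphi(y)\|_{1/s}\,\|\psi(z)\|_{1/t}
\qquad\mbox{for all }\varphi,\psi:\{0,1\}\to[0,\infty).
\end{equation}
For distinct alternatives $a,b,c$, let $\kappa_{abc}$ be the minimum of $s+t$
over the pairs that are admissible for the law of $(x_i^{bc},x_i^{ca})$ for
every $i$. Let $\kappa=\max_{a,b,c}\kappa_{abc}$.
\end{definition}

We always have $2\leq\kappa\leq4/\alpha$. Suppose that the distributions are
{\it even}, meaning that an ordering and its reverse are equally likely, and
that $\alpha$ is chosen as large as possible. Then
\begin{equation}\label{Eq:Even}
\kappa=\frac1{2\alpha}
\end{equation}
(Proposition~\ref{Prop:Even}). For the uniform distribution this is Keller's
exponent $3$. Our main result is the following.

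\begin{theorem}\label{Thm:Main}
For every $\alpha$ there is $C=C(\alpha)$ such that for all $n$, all
$k\geq3$, all $\alpha$-non-degenerate voters and every GSWF $F$,
\[
D(F)\leq C\left(\Delta(F)+k^{1-1/\kappa}\,\Delta(F)^{1/\kappa}\right).
\]
\end{theorem}

Trivially $D(F)\geq\Delta(F)/2$. Hence the theorem determines $D(F)$ up to a
constant factor for {\it every} rule with $\Delta(F)\geq k$. It has the
following two consequences.

\begin{corollary}\label{Cor:Local}
If $\Di(F)\leq\eta\binom k2$ and $T(F)\leq\delta\binom k3$, then
\[
D(F)\leq C(\alpha)\left(\eta+\sqrt\delta+\frac1k\right)\binom k2 .
\]
\end{corollary}

\begin{corollary}\label{Cor:Classical}
There is $c=c(\alpha)>0$ such that for $0<\epsilon\leq1$, if $F$ satisfies
IIA and its outcome is non-transitive with probability at most
$c\,\epsilon^{\kappa}/k^{\kappa+1}$, then $\Pr[F\neq G]\leq\epsilon$ for some
$G\in\mathcal F_k(n)$.
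\end{corollary}

Corollary~\ref{Cor:Local} makes Arrow's theorem locally testable. For
instance, suppose that a transitive rule differs from every member of
$\mathcal F_k(n)$ on an $\epsilon$ fraction of its decisions, where
$\epsilon\gg1/k$. Then a violation of IIA is found with high probability by
inspecting $O(1/\epsilon)$ pairwise decisions, however many voters and
alternatives there are.

The non-linear term in Theorem~\ref{Thm:Main} is caused only by pairs whose
outcome is almost fixed in advance. Without such pairs we obtain a linear
bound, which extends Kalai's theorem.

\begin{theorem}\label{Thm:Linear}
Suppose that the voters are $\alpha$-non-degenerate, and that
$\Pr[F_{ab}=1]\geq\beta>0$ for all distinct $a,b$. Then some dictatorship $G$
satisfies $d(F,G)\leq C(\alpha,\beta)\,\Delta(F)$.
\end{theorem}

For identically distributed voters, whatever their non-degenerate
distribution, we show that $\kappa$ cannot be replaced by a smaller number in
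Theorem~\ref{Thm:Main} or in Corollary~\ref{Cor:Classical}. The square root
in Corollary~\ref{Cor:Local} is also optimal.

\medskip

The proof has three steps:
\begin{enumerate}
\item We treat three alternatives. Barber\`a~\cite{Barbera} observed that two
different voters who are pivotal for two different pairs create a paradox,
and Mossel~\cite{Mossel} used reverse hypercontractivity to make two such
voters pivotal simultaneously. We replace the two voters by two sparse random
coalitions. This removes the need for an invariance principle, and a suitable
density of the coalitions gives the exact exponent.

\item We label each pair of alternatives by its approximate behavior. A
combinatorial argument recovers the tiers from the labels, making a number of
mistakes that is linear in $\Delta(F)$.

\item We add up the small errors on the correctly labelled pairs. Each pair
is compared with a single third alternative. Hypercontractivity gives a
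contracting linear inequality for all but $O(k)$ pairs, and the first step
handles the rest.
\end{enumerate}

All constants are effective, but we have not optimized them.

\medskip

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:lemma} proves
the main lemma, on three alternatives, and Section~\ref{sec:proof} derives
the theorems from it. Section~\ref{sec:tight} gives the matching examples,
and Section~\ref{sec:open} lists some open problems.

\section{Preliminaries}
\label{sec:prelim}

From now on the voters are $\alpha$-non-degenerate, logarithms are natural,
and $C$ denotes constants that depend only on $\alpha$. We fix
\[
c_0=\frac1{2+\log(1/\alpha)},\qquad K=\frac8{\alpha^5}.
\]
For three alternatives $a,b,c$ we write $x=x^{ab}$, $y=x^{bc}$ and
$z=x^{ca}$. Then $(x_i,y_i,z_i)$ is never $000$ or $111$, and takes each
other value with probability at least $\alpha$. In particular, the law
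$\nu_i$ of $(y_i,z_i)$ gives mass at least $\alpha$ to each of its four
points. We write $\nu_i^\times$ for the product of its marginals.

\subsection{The Noise Operator and Hypercontractivity}

The vector $y$ has a product distribution on $\{0,1\}^n$. Let $\hat g(S)$ be
the coefficients of a function $g(y)$ in the associated orthonormal
Fourier-Walsh basis. The noise operator $T_\rho$ averages over resampling
each coordinate independently with probability $1-\rho$. It multiplies
$\hat g(S)$ by $\rho^{|S|}$.

For $L\subset[n]$ and $0<\gamma\leq1$, let $J$ contain each element of $L$
independently with probability $\gamma$, and define
\begin{equation}\label{Eq:N}
N_\gamma^L(g)=\E_J\,\E\,\Var\big(g\mid y_{[n]\setminus J}\big)
=\sum_S\big(1-(1-\gamma)^{|S\cap L|}\big)\hat g(S)^2 .
\end{equation}
The second expression shows that
\begin{equation}\label{Eq:NProps}
N_\gamma^{L\cup L'}\leq N_\gamma^L+N_\gamma^{L'},\qquad
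N_\gamma^L\geq\gamma N_1^L,\qquad
N_\gamma^{\{i\}}(g)\leq\gamma\Var(g),\qquad N_1^{[n]}(g)=\Var(g).
\end{equation}
For Boolean $g$, let $m(g)=\min(\E g,1-\E g)$ be its distance from the
constants. Then $m(g)/2\leq\Var(g)\leq m(g)$.

We use the general hypercontractivity theorem~\cite[Chapter~10]{OD}.

\begin{theorem}\label{Thm:HC}
In a product of finite probability spaces whose atoms are at least $\alpha$,
we have $\|T_\rho g\|_2\leq\|g\|_{q/(q-1)}$ whenever $q>2$ and
$0\leq\rho\leq(q-1)^{-1/2}\alpha^{1/2-1/q}$.
\end{theorem}

We also use a decomposition of $\nu_i$. Write
$\nu_i=(1-\alpha)\nu_i^\circ+\alpha\nu_i^\times$. Then $\nu_i^\circ$ is a
probability law with the same marginals. With $\rho=\sqrt{1-\alpha}$, and
$\E^\circ$ denoting expectation under $\prod_i\nu_i^\circ$,
\begin{equation}\label{Eq:Split}
\E[\varphi(y)\psi(z)]=\E^\circ[T_\rho\varphi(y)\,T_\rho\psi(z)].
\end{equation}

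\begin{proposition}\label{Prop:SSE}
For every Boolean $g$ and $0<\gamma\leq1$,
\begin{equation}\label{Eq:SSE}
N_\gamma^{[n]}(g)\geq m(g)\big(1-m(g)^{c_0\gamma}\big).
\end{equation}
If an event $A$ is determined by one of $x,y,z$, an event $B$ is determined
by another, and both have probability at most $\lambda$, then
\begin{equation}\label{Eq:Overlap}
\Pr[A\cap B]\leq\lambda^{c_0\alpha}(\Pr[A]+\Pr[B]).
\end{equation}
\end{proposition}

\begin{proof}
Take $q=2/(1-c_0\gamma)$. Then
\[
\frac{\alpha^{1-2/q}}{q-1}=\frac{1-c_0\gamma}{1+c_0\gamma}\,\alpha^{c_0\gamma}
\geq1-2c_0\gamma-c_0\gamma\log(1/\alpha)=1-\gamma .
\]
So Theorem~\ref{Thm:HC} gives
$\|T_{\sqrt{1-\gamma}}1_A\|_2^2\leq\Pr[A]^{1+c_0\gamma}$. Taking $A$ to be
the less likely level set of $g$ proves~(\ref{Eq:SSE}). Taking
$\gamma=\alpha$ and applying Cauchy-Schwarz to~(\ref{Eq:Split}) gives
$\Pr[A\cap B]\leq(\Pr[A]\Pr[B])^{(1+c_0\alpha)/2}$, which
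implies~(\ref{Eq:Overlap}).
\end{proof}

\subsection{Reverse Hypercontractivity}

Inequalities of the form~(\ref{Eq:Admissible}) go back to
Borell~\cite{Borell}. Up to a change of parameters, the admissible pairs form
part of the reverse hypercontractivity ribbon of $\nu$ (see~\cite{KA}).

These inequalities {\it tensorize}. If~(\ref{Eq:Admissible}) holds with the
same $s,t$ for each of $n$ independent pairs of finite-valued random
variables, then it holds for the pair of vectors. Indeed, apply it to the
last pair with the others fixed, and then use induction on the two partial
norms.

Mossel, Oleszkiewicz and Sen~\cite[Corollary~1.11]{MOS} proved that on any
finite probability space, every positive $\varphi$ satisfies
$\exp\E\log(\rho\varphi+(1-\rho)\E\varphi)\geq\|\varphi\|_{1-\rho}$ for
$0<\rho<1$. By~(\ref{Eq:Split}) and Jensen's inequality, it follows that
$s=t=1/(1-\sqrt{1-\alpha})\leq2/\alpha$ is admissible for every $\nu_i$. This
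proves $\kappa\leq4/\alpha$.

We shall need to perturb $\nu_i$, at a cost linear in the perturbation.

\begin{proposition}\label{Prop:Perturb}
Let $\nu$ be a law on $\{0,1\}^2$ with all atoms at least $\alpha$, and let
$(s,t)$ be admissible for $\nu$, with $s+t\leq4/\alpha$. Let $\nu'$ be a law
with the same marginals, whose atoms differ from those of $\nu$ by at most
$\gamma\leq1/K$. Then $(s+K\gamma,t+K\gamma)$ is admissible for $\nu'$.
\end{proposition}

\begin{proof}
By continuity and scaling, assume that $\varphi,\psi$ are positive with
maximum $1$. Put $u=1-\min\varphi$ and $v=1-\min\psi$. Since the marginals
agree, $|\E_{\nu'}[\varphi\psi]-\E_\nu[\varphi\psi]|\leq\gamma uv$. Also
$\E_\nu[\varphi\psi]\geq\alpha$ and $\gamma/\alpha\leq1/2$. Therefore
\begin{equation}\label{Eq:Loss}
\E_{\nu'}[\varphi\psi]\geq\Big(1-\frac{\gamma uv}\alpha\Big)\E_\nu[\varphi\psi]
\geq e^{-\gamma(u^2+v^2)/\alpha}\,\|\varphi\|_{1/s}\|\psi\|_{1/t}.
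\end{equation}

Let $\pi$ be the first marginal of $\nu$, and let $Q_r$ be the law
proportional to $\varphi^{1/r}\pi$. Differentiation gives
$\frac{d}{dr}\log\|\varphi\|_{1/r}=-\mathrm{KL}(Q_r\|\pi)$, where
$\mathrm{KL}$ is relative entropy. For $r\geq1$, at a point where
$\varphi=1$, the mass of $Q_r$ exceeds that of $\pi$ by at least
\[
\pi(0)\pi(1)\big(1-(1-u)^{1/r}\big)\geq\alpha u/r .
\]
For $s\leq r\leq s+1\leq4/\alpha$, Pinsker's inequality thus gives
$\mathrm{KL}(Q_r\|\pi)\geq\alpha^4u^2/8$. Integrating, we get
$\|\varphi\|_{1/(s+K\gamma)}\leq e^{-\gamma u^2/\alpha}\|\varphi\|_{1/s}$.
The same holds for $\psi$, and~(\ref{Eq:Loss}) finishes the proof.
\end{proof}

\subsection{Cyclic Triples and Distance from Transitivity}

The next bound is a form of a result of Fox and Sudakov~\cite{FS}. We include
a proof.

\begin{proposition}\label{Prop:Tournament}
Every GSWF satisfies $\Dt(F)\leq2\min\big(T(F),\sqrt{kT(F)}\big)$.
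\end{proposition}

\begin{proof}
Fix an outcome with $t$ cyclic triples. Number the alternatives so that their
numbers of wins satisfy $s_1\geq\cdots\geq s_k$, and put $r_j=k-j$. Call a
pair $j<l$ {\it backward} if $l$ beats $j$. There are $\sum_j\binom{s_j}2$
transitive triples, and reversing all backward pairs changes the scores from
$(s_j)$ to $(r_j)$. Hence
\[
2t=\sum_j(r_j-s_j)(r_j+s_j)
=\sum_{j<l\ \mathrm{backward}}\big((r_j+s_j)-(r_l+s_l)\big)
\geq\sum_{j<l\ \mathrm{backward}}(l-j).
\]
At most $k$ pairs have any given length $l-j$. So if there are $M$ backward
pairs, the last sum is at least $\max(M,M^2/(2k))$. Thus
$M\leq2\min(t,\sqrt{kt})$. Now take expectations and use concavity.
\end{proof}

\section{Proof of the Main Lemma}
\label{sec:lemma}

In this section we consider an IIA rule on three alternatives. It is given by
Boolean functions $f(x)$, $g(y)$ and $h(z)$, and its outcome is cyclic with
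probability
\[
P=\Pr[f(x)=g(y)=h(z)].
\]
Two Boolean functions are {\it $\tau$-close} if they differ with probability
at most $\tau$. Let $\epsilon_1=e^{-6/c_0}$.

\begin{lemma}\label{Lemma:Main}
\begin{enumerate}
\item[(a)] If $\epsilon=\min(m(g),m(h))\leq\epsilon_1$, then
$\epsilon\leq CP^{1/\kappa}$. The same holds for any two of $f,g,h$.

\item[(b)] For every $0<\tau<\alpha$ there is
$\delta_0=\delta_0(\alpha,\tau)>0$ such that $P\leq\delta_0$ implies one of
the following:
\begin{itemize}
\item one of $f,g,h$ is $\tau$-close to $0$ and another is $\tau$-close to $1$,
\item for some voter $i$, the functions $f,g,h$ are $\tau$-close to
$x_i,y_i,z_i$ respectively, or to $1-x_i,1-y_i,1-z_i$ respectively.
\end{itemize}
\end{enumerate}
\end{lemma}

Part~(b) is essentially the known qualitative theorem~\cite{Mossel,MOS}. We
derive both parts from a single inequality.

\subsection{Pivotal Coalitions}

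\begin{proposition}\label{Prop:Coalitions}
For every partition $[n]=L\cup R$ and every $0<\gamma\leq1/K$,
\[
P\geq\min\big(N_\gamma^L(g),N_\gamma^R(h)\big)^{\kappa+2K\gamma}.
\]
\end{proposition}

\begin{proof}
Define a law $\lambda_i$ for $(x_i,y_i,z_i)$ as follows. Draw $(y_i,z_i)$
from $\nu_i^\times$, and set
\[
x_i=1-z_i\quad\mbox{if }i\in L,\qquad\qquad x_i=1-y_i\quad\mbox{if }i\in R.
\]
This never produces $000$ or $111$. Since $\gamma\leq\alpha$, the true law of
$(x_i,y_i,z_i)$ can be written as $\gamma\lambda_i+(1-\gamma)\lambda_i'$ for
a probability law $\lambda_i'$. We sample the profile accordingly: each voter
is independently {\it free} with probability $\gamma$, and votes by
$\lambda_i$ if free and by $\lambda_i'$ otherwise.

Reveal which voters are free, and reveal all the bits except $y_i$ for free
$i\in L$ and $z_i$ for free $i\in R$. The hidden bits are conditionally
independent, with their original marginal laws. Thus $f$ is now determined,
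while $g$ and $h$ are conditionally independent. Let $p$ and $q$ be their
conditional means. The conditional probability of a cycle is $pq$ if $f=1$,
and $(1-p)(1-q)$ if $f=0$. In both cases it is at least $p(1-p)\,q(1-q)$.

Let $y^*$ and $z^*$ be the vectors $y$ and $z$ with the hidden bits replaced
by a symbol $*$. Then $p(1-p)=\Phi(y^*)$ and $q(1-q)=\Psi(z^*)$ for functions
$\Phi,\Psi$ with values in $[0,1]$, and by~(\ref{Eq:N}),
\begin{equation}\label{Eq:PhiPsi}
P\geq\E[\Phi(y^*)\Psi(z^*)],\qquad
\E\Phi=N_\gamma^L(g),\qquad\E\Psi=N_\gamma^R(h).
\end{equation}

Choose $(s,t)$ admissible for all $\nu_i$, with $s+t\leq\kappa$. Put
$s'=s+K\gamma$ and $t'=t+K\gamma$. We claim that each pair $(y_i^*,z_i^*)$
satisfies~(\ref{Eq:Admissible}) with exponents $s',t'$. By symmetry, consider
$i\in L$, so that $z_i^*=z_i$. If $i$ is not free, then $(y_i,z_i)$ has the
law
\[
\nu_i'=\nu_i+\frac\gamma{1-\gamma}(\nu_i-\nu_i^\times).
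\]
The atoms of $\nu_i-\nu_i^\times$ are at most $1/4$ in absolute value. Hence
$(s',t')$ is admissible for $\nu_i'$, by Proposition~\ref{Prop:Perturb}. Let
$\varphi\geq0$ be a function on $\{0,1,*\}$, with restriction $\varphi_0$ to
$\{0,1\}$, and let $\psi\geq0$ be a function on $\{0,1\}$. Then
\begin{align*}
\E[\varphi(y_i^*)\psi(z_i)]
&=\gamma\varphi(*)\E\psi+(1-\gamma)\E_{\nu_i'}[\varphi_0\psi]\\
&\geq\big(\gamma\varphi(*)+(1-\gamma)\|\varphi_0\|_{1/s'}\big)\|\psi\|_{1/t'}
\ \geq\ \|\varphi(y_i^*)\|_{1/s'}\|\psi\|_{1/t'},
\end{align*}
where we used the power mean inequality twice. This proves the claim.

The pairs $(y_i^*,z_i^*)$ are independent. By tensorization, and since
$\Phi,\Psi\leq1$,
\[
\E[\Phi\Psi]\geq(\E\Phi^{1/s'})^{s'}(\E\Psi^{1/t'})^{t'}
\geq(\E\Phi)^{s'}(\E\Psi)^{t'}.
\]
Together with~(\ref{Eq:PhiPsi}), this proves the proposition.
\end{proof}

\subsection{Proof of Part (a)}

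Assume that $0<\epsilon=m(g)\leq m(h)$; the other case is symmetric. Put
\[
\gamma=\frac1{K\log(1/\epsilon)},\qquad\zeta=\frac{c_0\epsilon}{6K}.
\]
For $\epsilon\leq m\leq1/2$ we have $c_0\gamma\log(1/m)\leq1$. Since
$\epsilon\leq1/4$, we also have $m\log(1/m)\geq\epsilon\log(1/\epsilon)$. So
\[
m(1-m^{c_0\gamma})\geq\frac{c_0\gamma}2\,m\log(1/m)\geq3\zeta .
\]
By~(\ref{Eq:SSE}), both $N_\gamma^{[n]}(g)$ and $N_\gamma^{[n]}(h)$ are at
least $3\zeta$. On the other hand, $\epsilon\leq\epsilon_1$ implies
$N_\gamma^{\{i\}}(g)\leq\gamma\epsilon\leq\zeta$ for every $i$.

Let $M\subset[n]$ be an inclusion-minimal set with $N_\gamma^M(g)\geq\zeta$.
By subadditivity, $N_\gamma^M(g)\leq2\zeta$, and hence
$N_\gamma^{[n]\setminus M}(g)\geq\zeta$. One of the two sets $M$ and
$[n]\setminus M$ has $N_\gamma$-value at least $\zeta$ for $h$. Call it $R$,
and call the other $L$. Proposition~\ref{Prop:Coalitions} gives
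\[
P\geq\zeta^{\kappa+2/\log(1/\epsilon)}
\geq e^{-2}\Big(\frac{c_0}{6K}\Big)^{\kappa+1}\epsilon^\kappa ,
\]
as required. The assertion for the other pairs of functions follows by
rotating $a,b,c$. \qed

\subsection{Proof of Part (b)}

Put $\xi=\alpha\tau/100$ and $\delta_0=\frac12(\xi/K)^{2+4/\alpha}$. Note
that $\delta_0\leq\xi$.

\medskip\noindent
\textbf{Case 1: two of the functions are $\tau/3$-close to constants.} If the
two constants differ, we are done. If both equal $v$, then the third function
equals $v$ with probability at most $\delta_0+2\tau/3\leq\tau$. It is
therefore $\tau$-close to $1-v$, and we are done again.

\medskip\noindent
\textbf{Case 2: two of the functions, say $g$ and $h$, have $m>\tau/3$.} Then
$\Var(g),\Var(h)\geq3\xi$. Proposition~\ref{Prop:Coalitions} with
$\gamma=1/K$, together with~(\ref{Eq:NProps}), shows that
\begin{equation}\label{Eq:NoSplit}
\mbox{no set $L$ satisfies both }N_1^L(g)\geq\xi\mbox{ and }
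N_1^{[n]\setminus L}(h)\geq\xi .
\end{equation}
Take an inclusion-minimal $L$ with $N_1^L(g)\geq\xi$, and a voter $i\in L$.
By~(\ref{Eq:NoSplit}), $N_1^{[n]\setminus L}(h)<\xi$, so $N_1^L(h)\geq\xi$.
Applying~(\ref{Eq:NoSplit}) to the complement of $L$ gives
$N_1^{[n]\setminus L}(g)<\xi$. By minimality of $L$, we obtain
$N_1^{[n]\setminus\{i\}}(g)<2\xi$. Hence $N_1^{\{i\}}(g)\geq\xi$, and one
more use of~(\ref{Eq:NoSplit}) gives $N_1^{[n]\setminus\{i\}}(h)<\xi$.

In other words, $\E\Var(g\mid y_i)<2\xi$ and $\E\Var(h\mid z_i)<\xi$. So $g$
is $4\xi$-close to a Boolean function $\tilde g$ of $y_i$, and $h$ is
$2\xi$-close to a Boolean function $\tilde h$ of $z_i$. Neither is constant,
as $4\xi<\tau/3$. Moreover,
\[
\tilde P:=\Pr[f=\tilde g=\tilde h]\leq7\xi<\alpha\tau .
\]

The conditional law of $f$ given $(x_i,y_i,z_i)$ depends only on $x_i$.
Suppose that exactly one of $\tilde g,\tilde h$ negates its argument. Then
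$\tilde g=\tilde h$ on both votes $(0,1,0)$ and $(0,0,1)$, with opposite
common values. Thus
\[
\tilde P\geq\alpha\big(\Pr[f=0\mid x_i=0]+\Pr[f=1\mid x_i=0]\big)=\alpha,
\]
a contradiction. If $\tilde g=y_i$ and $\tilde h=z_i$, the votes $(0,1,1)$
and $(1,0,0)$ give $\tilde P\geq\alpha\Pr[f\neq x_i]$, so $f$ is $\tau$-close
to $x_i$. If both are negations, the same two votes show that $f$ is
$\tau$-close to $1-x_i$. \qed

\section{Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:Linear}}
\label{sec:proof}

Write $\Delta=\Delta(F)$. Let $H$ be an IIA rule closest to $F$, and let $F'$
be a transitive rule closest to $F$. Since $d(F,H)\leq\Delta$, it suffices to
approximate $H$. Put $\eta_{ab}=\Pr[H_{ab}\neq F'_{ab}]$, and let $P_{abc}$
be the probability that $H$ is cyclic on $\{a,b,c\}$. Then
\begin{equation}\label{Eq:Eta}
\sum_{\{a,b\}}\eta_{ab}\leq\Delta,\qquad
P_{abc}\leq\eta_{ab}+\eta_{bc}+\eta_{ca}.
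\end{equation}
Fix $\tau>0$, depending only on $\alpha$, such that
\begin{equation}\label{Eq:Tau}
\tau<\alpha,\qquad\tau\leq\epsilon_1,\qquad
(\tau/\alpha)^{c_0\alpha}\leq\alpha/64 ,
\end{equation}
and take $\delta_0$ from Lemma~\ref{Lemma:Main}(b). Call a pair {\it bad} if
$\eta_{ab}>\delta_0/3$, and {\it good} otherwise. The number $B$ of bad pairs
is at most $3\Delta/\delta_0$. Call a triple {\it clean} if its three pairs
are good.

\subsection{Recovering the Tiers}

We label every pair, good or bad. Set $\sigma(a,b)=1$ if $H_{ab}$ is
$\tau$-close to $1$, and $\sigma(a,b)=-1$ if it is $\tau$-close to $0$. Such
pairs are {\it strict}. Every other pair is a {\it tie}, with
$\sigma(a,b)=0$. We also put $\sigma(a,a)=0$. A tie has {\it type} $(i,+)$ if
$H_{ab}$ is $\tau$-close to $x_i^{ab}$, and type $(i,-)$ if it is
$\tau$-close to $1-x_i^{ab}$. Any two distinct functions of these forms
differ with probability at least $2\alpha>2\tau$, so a tie has at most one
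type.

By Lemma~\ref{Lemma:Main}(b), in a clean triple either one alternative is
labelled strictly above both others or strictly below both, or all three
pairs are ties of one type. This has two consequences for a clean triple:
\begin{enumerate}
\item[(P1)] If $\sigma(a,b)\geq0$, then $\sigma(a,c)\geq\sigma(b,c)$.
\item[(P2)] If two of its pairs are ties, then all three are ties with a
common type.
\end{enumerate}

A {\it tier structure} is an ordered partition of the alternatives, with a
type assigned to each tier of size at least three. A pair in different tiers
is {\it correct} if it is strict in favor of the earlier tier. A pair inside
a tier is correct if it is a tie, and has the assigned type when the tier has
one. All other pairs are {\it wrong}.

\begin{lemma}\label{Lemma:Tiers}
There is a tier structure with at most $103B$ wrong pairs.
\end{lemma}

When there are no ties, a bound of this kind follows from the theorem of
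Chudnovsky, Seymour and Sullivan~\cite{CSS} on dense digraphs without short
cycles. To handle ties we use a variant of pivot clustering~\cite{ACN}.

\begin{proof}
Let $d_a$ be the number of bad pairs containing $a$, so $\sum_ad_a=2B$.
Define the score $s(a)=\sum_c\sigma(a,c)$. Suppose that $\{a,b\}$ is good and
$\sigma(a,b)\geq0$. By~(P1), $\sigma(a,c)\geq\sigma(b,c)$ for all but at most
$d_a+d_b$ alternatives $c$. (For $c\in\{a,b\}$ the inequality is immediate.)
Therefore
\begin{equation}\label{Eq:Score}
s(a)-s(b)\geq\big|\{c:\sigma(a,c)>\sigma(b,c)\}\big|-2(d_a+d_b).
\end{equation}
In particular, a good tie satisfies $|s(a)-s(b)|\leq2(d_a+d_b)$.

Form the tiers one at a time. Among the unassigned alternatives choose a {\it
leader} $p$ with $d_p$ minimal. Its tier consists of $p$ and all unassigned
alternatives that form a good tie with $p$. Writing $p(a)$ for the leader of
the tier of $a$, we have
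\begin{equation}\label{Eq:Leader}
d_{p(a)}\leq d_a,\qquad|s(a)-s(p(a))|\leq4d_a .
\end{equation}
Order the tiers by decreasing score of their leaders, breaking equalities
arbitrarily. The types are assigned below. Apart from the $B$ bad pairs, the
wrong pairs are of three kinds.

\medskip\noindent
\textbf{Good strict pairs.} Suppose that $\sigma(a,b)=1$, but the tier of $a$
does not precede that of $b$. Then $s(p(a))\leq s(p(b))$,
and~(\ref{Eq:Score}) and~(\ref{Eq:Leader}) give
\begin{equation}\label{Eq:Between}
\big|\{c:\sigma(a,c)>\sigma(b,c)\}\big|\leq6(d_a+d_b).
\end{equation}
Fix $a$, and let $X$ be the set of such $b$ with $d_b\leq d_a$. If $X$ is
non-empty, then by antisymmetry of $\sigma$ some $b\in X$ has
$\sigma(b,c)\leq0$ for at least $|X|/2$ elements $c\in X$. Each of them has
$\sigma(a,c)=1$, so~(\ref{Eq:Between}) yields $|X|\leq24d_a$. Symmetrically,
for fixed $b$ there are at most $24d_b$ such $a$ with $d_a\leq d_b$. The
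total is at most $96B$.

\medskip\noindent
\textbf{Good ties between different tiers.} Let $\{a,b\}$ be such a pair,
where the tier of $a$ was formed first, and let $p=p(a)$. Since $b$ did not
join this tier, $\{p,b\}$ is not a good tie. Hence $a\neq p$, and $\{p,a\}$
is a good tie. By~(P2), the pair $\{p,b\}$ must be bad. So each $a$ accounts
for at most $d_p\leq d_a$ pairs, and the total is at most $2B$.

\medskip\noindent
\textbf{Good ties inside a tier $Y$ with $|Y|\geq3$.} Let $p$ be the leader,
and choose $q\in Y\setminus\{p\}$ with $d_q$ minimal. Obtain $Y'$ from $Y$ by
deleting the at most $d_q$ alternatives that form a bad pair with $q$. Note
that $p,q\in Y'$.

Suppose that $|Y'|\geq3$. Applying~(P2) to the triples $\{p,q,a\}\subset Y'$
shows that all pairs $\{p,a\}$ in $Y'$ have a common type, which we assign to
$Y$. Applying~(P2) to $\{p,a,b\}$ shows that every other good pair in $Y'$
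has this type too. At most $|Y|d_q$ pairs of $Y$ are not contained in $Y'$.

If $|Y'|=2$, assign any type. Now $d_q\geq|Y|-2$, so $Y$ has at most $|Y|d_q$
pairs altogether. In both cases $|Y|d_q\leq2\sum_{a\in Y}d_a$, and the total
over all tiers is at most $4B$.
\end{proof}

\subsection{Comparison with a Third Alternative}

Fix the structure given by Lemma~\ref{Lemma:Tiers}. It defines a rule
$G\in\mathcal F_k(n)$: a tier of type $(i,\pm)$ is ordered by the
corresponding dictatorship, and a tier $\{a,b\}$ of size two is ordered by
$H_{ab}$. Put
\[
e_{ab}=\Pr[H_{ab}\neq G_{ab}],\qquad m_{ab}=m(H_{ab}),\qquad
w_{ab}=\eta_{ab}+1_{\{a,b\}\ \mathrm{is\ wrong}},
\]
and $w_{abc}=w_{ab}+w_{bc}+w_{ca}$. By~(\ref{Eq:Eta}) and
Lemma~\ref{Lemma:Tiers},
\begin{equation}\label{Eq:W}
\sum_{\{a,b\}}w_{ab}\leq C\Delta,\qquad P_{abc}\leq w_{abc}.
\end{equation}
Every correct pair has $e_{ab}\leq\tau$. A correct pair in different tiers
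has $e_{ab}=m_{ab}$, and a correct pair inside a tier has $m_{ab}>\tau$.

\begin{claim}\label{Claim:Witness}
Let $a,b,c$ be distinct. Suppose that the tier of $c$ lies between the tiers
of $a$ and $b$ (equality allowed), and that no two of $a,b,c$ form a tier of
size two. Then
\[
e_{ab}\leq\frac2\alpha\,w_{abc}+\frac1{32}(e_{ac}+e_{cb}).
\]
\end{claim}

\begin{proof}
If one of the three pairs is wrong, then $w_{abc}\geq1$ and there is nothing
to prove. So assume that all three errors are at most $\tau$.

The restriction of $G$ to the triple depends on at most one voter. Call this
voter $i$, choosing arbitrarily if there is none. Let $E_{ab}$ be the event
$H_{ab}\neq G_{ab}$, and similarly for the other pairs. Choose $v\in\{0,1\}$
with $\Pr[E_{ab}\mid x_i^{ab}=v]\geq e_{ab}$.

Voter $i$ has a ranking $r$ of the triple, with $x_i^{ab}=v$, under which $G$
puts $c$ in the middle. If the three tiers are distinct, any ranking with
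$x_i^{ab}=v$ will do. If all three alternatives share a tier, let the voter
put $c$ in the middle. If $c$ shares a tier with exactly one of $a,b$, we
need only prescribe the voter's preference on that pair, and this is
compatible with either value of $v$.

Condition on $r$, which has probability at least $\alpha$, and let $e'$
denote the conditional error probabilities. Then $e'_{ab}\geq e_{ab}$, and
each $e'$ is at most $1/\alpha$ times the corresponding $e$. If $E_{ab}$
occurs and neither $E_{ac}$ nor $E_{cb}$ does, then $H$ is cyclic on the
triple. Apply~(\ref{Eq:Overlap}) to the remaining voters, with
$\lambda=\tau/\alpha$. By~(\ref{Eq:Tau}),
\[
\frac{P_{abc}}\alpha\geq
e'_{ab}-\frac\alpha{64}\big(2e'_{ab}+e'_{ac}+e'_{cb}\big)
\geq\frac{e_{ab}}2-\frac{e_{ac}+e_{cb}}{64}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Main}}

Number the alternatives $1,\ldots,k$ so that the tiers are consecutive
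intervals, in their order. Call a pair $a<b$ {\it short} if $b-a\leq3$, and
{\it long} otherwise. There are at most $3k$ short pairs, and any given pair
intersects at most $12$ of them.

Call a short pair {\it dominant} if its value of $m$ is strictly larger than
that of every other short pair that intersects it. Dominant pairs are
disjoint. Let $\mathcal M$ be the set of dominant pairs $\{a,a+1\}$ whose two
members are both singleton tiers. Merge each pair of $\mathcal M$ into a tier
of size two, ordered by $H$. The resulting rule is still in
$\mathcal F_k(n)$, so
\[
D(H)\leq\Sigma:=\sum_{\{a,b\}\notin\mathcal M}e_{ab}.
\]
A pair that forms a tier of size two in $G$ has $e_{ab}=0$. For every other
pair $a<b$ outside $\mathcal M$ we now choose one alternative $c$, its {\it
witness}.

\medskip\noindent
\textbf{Case A: the pair is long, or lies in a tier of size at least three.}
For a long pair take $c=\lfloor(a+b)/2\rfloor$. For a short pair take any
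third member of its tier. Claim~\ref{Claim:Witness} applies in both
situations, and neither $\{a,c\}$ nor $\{c,b\}$ is in $\mathcal M$. A given
pair plays the role of $\{a,c\}$ or $\{c,b\}$ for at most $4$ long pairs and
at most $12$ short ones. Summing the claim and using~(\ref{Eq:W}), we get
\begin{equation}\label{Eq:CaseA}
\sum_{\mathrm{Case\ A}}e_{ab}\leq C\Delta+\frac12\Sigma .
\end{equation}

\medskip\noindent
\textbf{Case B: the pair is short and meets two tiers.} We find a witness
with
\begin{equation}\label{Eq:Short}
e_{ab}\leq C\big(w_{abc}+w_{abc}^{1/\kappa}\big).
\end{equation}
This is trivial if the chosen triple contains a wrong pair. So after choosing
$c$ we may assume that all three pairs are correct, and in particular that
$e_{ab}=m_{ab}\leq\tau$. There are three possibilities.
\begin{itemize}
\item The pair is not dominant. Choose $c$ with $m_{ac}\geq m_{ab}$ or
$m_{cb}\geq m_{ab}$. Since $\tau\leq\epsilon_1$, Lemma~\ref{Lemma:Main}(a)
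gives $e_{ab}\leq CP_{abc}^{1/\kappa}$.

\item The pair is dominant, and one of its members, say $a$, is not a
singleton tier. Choose $c=a\pm1$ in the tier of $a$. Correctness would give
$m_{ac}>\tau\geq m_{ab}$, contradicting dominance. So this triple does
contain a wrong pair.

\item The pair is dominant, and both members are singleton tiers. As it is
not in $\mathcal M$, we have $b\geq a+2$. Choose $c=a+1$. Then
$e_{ac}=m_{ac}<e_{ab}$ and $e_{cb}=m_{cb}<e_{ab}$, so
Claim~\ref{Claim:Witness} gives $e_{ab}\leq Cw_{abc}$.
\end{itemize}
Case~B has at most $3k$ pairs, and a given pair lies in at most $12$ of the
chosen triples. By~(\ref{Eq:Short}), (\ref{Eq:W}) and H\"older's inequality,
\begin{equation}\label{Eq:CaseB}
\sum_{\mathrm{Case\ B}}e_{ab}\leq
C\big(\Delta+k^{1-1/\kappa}\Delta^{1/\kappa}\big).
\end{equation}

The left hand sides of~(\ref{Eq:CaseA}) and~(\ref{Eq:CaseB}) add up to
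$\Sigma$. Hence $\Sigma\leq C(\Delta+k^{1-1/\kappa}\Delta^{1/\kappa})$. Since
$D(F)\leq\Delta+\Sigma$, the theorem follows. \qed

\medskip

To deduce Corollary~\ref{Cor:Local}, note that
$k^{1-1/\kappa}\Delta^{1/\kappa}\leq k+\Delta$, and bound $\Dt(F)$ by
Proposition~\ref{Prop:Tournament}. For Corollary~\ref{Cor:Classical}, take
$c\leq1$. The hypothesis gives
$\Delta=\Dt(F)\leq k^2\cdot c\epsilon^\kappa/k^{\kappa+1}$, that is,
$\Delta/k\leq c(\epsilon/k)^\kappa\leq1$. Thus
$D(F)\leq2Cc^{1/\kappa}\epsilon$, which is at most $\epsilon$ for a small
enough $c(\alpha)$. Finally, $\Pr[F\neq G]\leq d(F,G)$ for every $G$.

\subsection{Proof of Theorem~\ref{Thm:Linear}}

Repeat the argument with the additional requirement $\tau\leq\beta/2$, so
that the constants now depend on $\alpha$ and $\beta$. A strict pair
satisfies $\Pr[F_{ab}\neq H_{ab}]\geq\beta/2$, so there are at most
$2\Delta/\beta$ strict pairs. Every pair that meets two tiers is strict or
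wrong. Hence the number $X$ of such pairs is at most $C\Delta$.

The pairs of Case~B and of $\mathcal M$ therefore contribute at most
$C\Delta$ to $d(H,G)$. By~(\ref{Eq:CaseA}), we get $d(H,G)\leq C\Delta$.

If a largest tier has size at least three, extend its dictatorship to all the
alternatives. The other tiers contain at most $X$ pairs in total, so this
changes $G$ on at most $2X$ pairs. If all tiers have size at most two, then
$\binom k2\leq2X$, and any dictatorship is within distance $2X$ of $G$. In
both cases $F$ is within distance $C\Delta$ of a dictatorship. \qed

\section{Tightness of Results}
\label{sec:tight}

We first show that $\kappa$ is the correct exponent for each distribution
separately. Passing from functions to sets by tensor powers is a standard
device; see~\cite{YAC,Yu} for the general theory of such exponents.

\begin{theorem}\label{Thm:Tight}
Let the voters have a common non-degenerate distribution on $S_k$, and let
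$0<\kappa'<\kappa$. For every sufficiently small $\epsilon>0$ there are $n$
and an IIA rule $F$ such that:
\begin{itemize}
\item both $\Delta(F)$ and the probability of a non-transitive outcome are at
most $\epsilon^{\kappa'}$,
\item $d(F,G)\geq\Pr[F\neq G]\geq\epsilon$ for every $G\in\mathcal F_k(n)$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose a triple with $\kappa_{abc}=\kappa$, and fix
$\kappa'<\kappa''<\kappa$. Let $\mathcal S$ be the set of all vectors
\[
(u,v,w)=-\big(\log\Pr[y\in A],\ \log\Pr[z\in B],\ \log\Pr[y\in A,z\in B]\big),
\]
over all $n$ and all non-empty $A,B\subset\{0,1\}^n$. Taking Cartesian
products shows that $\mathcal S$ is closed under addition.

We claim that for all $s,t\geq0$ with $s+t=\kappa''$, some element of
$\mathcal S$ satisfies $w>su+tv$. If $s<1$, take $A$ to be a proper subset
and $B$ the whole cube. The case $t<1$ is symmetric. Otherwise $(s,t)$ is not
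admissible, so there are positive $\varphi,\psi$ with
$\|\varphi\|_{1/s}=\|\psi\|_{1/t}=1$ and $\theta:=\E[\varphi\psi]<1$. The
function $\varphi^{\otimes n}$ takes at most $n+1$ values. It therefore has a
level set $A$, with value $\varphi_A$, such that
$\varphi_A^{1/s}\Pr[y\in A]\geq1/(n+1)$. Choose $B$ and $\psi_B$ in the same
way. Then
\[
\Pr[y\in A,z\in B]\leq\frac{\theta^n}{\varphi_A\psi_B}
\leq\theta^n(n+1)^{s+t}\Pr[y\in A]^s\Pr[z\in B]^t ,
\]
and a large $n$ proves the claim.

Consider the convex cone in the plane generated by the points
$(w-\kappa''u,\,w-\kappa''v)$ with $(u,v,w)\in\mathcal S$. If it missed the
open positive quadrant, a separating line would give $s,t$ contradicting the
claim. So it meets that quadrant. Approximating the coefficients by rationals
and clearing denominators, we obtain an element of $\mathcal S$ with
$w>\kappa''M$, where $M=\max(u,v)$. Necessarily $M>0$.

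Take $\lfloor\log(1/\epsilon)/M\rfloor$-fold Cartesian powers of the
corresponding sets. This gives sets $A,B$ of probability at least $\epsilon$
with
\[
\Pr[y\in A,z\in B]\leq(e^M\epsilon)^{\kappa''}\leq\epsilon^{\kappa'}.
\]
By adding voters and passing to subsets, we may assume that both
probabilities lie in $[\epsilon,2\epsilon]$.

Define $F_{ab}=0$, $F_{bc}=1-1_A(y)$ and $F_{ca}=1-1_B(z)$. Rank the other
alternatives below $a,b,c$ in a fixed order. The outcome is non-transitive
exactly when $y\in A$ and $z\in B$, and then one reversal repairs it. This
proves the first assertion.

Now let $G\in\mathcal F_k(n)$. At most one of the pairs $\{b,c\}$ and
$\{c,a\}$ is a tier of $G$. By Theorem~\ref{Thm:Arrow}, on the other pair $G$
is constant or dictatorial. There it differs from $F$ with probability at
least $\min(\epsilon,2\alpha-2\epsilon)=\epsilon$.
\end{proof}

Next we compute the exponent for the distributions in Keller's question.

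\begin{proposition}\label{Prop:Even}
Suppose that the distributions of the voters are even, and that $\alpha$ is
the least probability with which a voter gives a ranking to a triple. Then
$\kappa=1/(2\alpha)$.
\end{proposition}

\begin{proof}
The bits $y_i,z_i$ are uniform. Let $\rho$ be their correlation. A pair
$(s,t)$ is admissible if and only if
\[
(1-1/s)(1-1/t)\geq\rho^2 .
\]
Sufficiency is the two-function form of Borell's
inequality~\cite{Borell,MORSS}. Necessity follows by
expanding~(\ref{Eq:Admissible}) to second order around $\varphi=\psi=1$. For
fixed $s+t$, the left hand side is largest at $s=t$. Hence $\kappa$ is the
maximum of $2/(1-|\rho|)$ over all voters and triples.

Let $2\alpha_a,2\alpha_b,2\alpha_c$ be the probabilities that the voter ranks
$a,b,c$, respectively, in the middle. The six rankings have probabilities
$\alpha_a,\alpha_b,\alpha_c$, each occurring twice. We have $y_i=z_i$ exactly
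when $c$ is in the middle. So $\rho=4\alpha_c-1$, and
$1-|\rho|=4\min(\alpha_c,\alpha_a+\alpha_b)$. The minimum of this over all
voters and triples is $4\alpha$.
\end{proof}

We turn to the dependence on $k$, for uniform voters, where $\kappa=3$. As
noted in the introduction, Theorem~\ref{Thm:Main} is tight for every rule
with $\Delta(F)\geq k$. For smaller $\Delta$, fix $\kappa'<3$. Split the
alternatives into $\lfloor k/3\rfloor$ triples and at most two singletons,
rank these groups in a fixed order, and use the rule of
Theorem~\ref{Thm:Tight} in each triple. Then
\[
\Delta(F)\leq k\epsilon^{\kappa'},\qquad T(F)\leq k\epsilon^{\kappa'},\qquad
D(F)\geq\lfloor k/3\rfloor\epsilon
\geq\tfrac15k^{1-1/\kappa'}\Delta(F)^{1/\kappa'}.
\]
This matches Theorem~\ref{Thm:Main} as $\kappa'\to3$, uniformly in $k$.
Taking $\kappa'>2$ and $\epsilon\to0$ also shows that the term $1/k$ cannot
be dropped from Corollary~\ref{Cor:Local}.

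Finally, the square root in Corollary~\ref{Cor:Local} is necessary. Take
three uniform voters, and let $b\geq3$ divide $k$. Split the alternatives
into groups of size $b$ in a fixed order, and use pairwise majority inside
each group. This rule satisfies IIA and has $T(F)\leq kb^2$. Majority on
three bits differs from each constant and each dictatorship with probability
at least $1/4$, and a member of $\mathcal F_k(3)$ has at most $k/2$ tiers of
size two. Hence
\[
D(F)\geq\frac14\Big(\frac{k(b-1)}2-\frac k2\Big)\geq\frac{kb}{24}
\geq\frac1{24}\sqrt{kT(F)}.
\]

\section{Questions for Further Research}
\label{sec:open}

\begin{itemize}
\item For fixed $k$, Corollary~\ref{Cor:Classical} and
Theorem~\ref{Thm:Tight} show that the least probability of a paradox at
distance $\epsilon$ is $\epsilon^{\kappa+o(1)}$. We have not determined the
lower order factor. Is it a power of $\log(1/\epsilon)$ for every
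non-degenerate distribution?

\item Our constants grow quickly as $\alpha\to0$. Can the constant in
Corollary~\ref{Cor:Local} be taken polynomial in $1/\alpha$? What is the
right statement when only some triples are non-degenerate, as in the Mallows
model?

\item Independence of the voters is used throughout
Section~\ref{sec:lemma}. It would be interesting to construct pivotal
coalitions in models of interacting voters, such as that of~\cite{KM}.

\item The theorem of Alekseev and Filmus~\cite{AF} applies to each Boolean
predicate separately. Which growing families of predicates admit a bound that
is uniform in the number of issues, as linear orders do by
Corollary~\ref{Cor:Local}? Equivalence relations~\cite{Filmus} are a natural
first case.
\end{itemize}

\end{document}
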